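\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newcommand{\rr}{\mathbb R}
\newcommand{\pl}{\partial}
\newcommand{\gm}{\gamma}
\newcommand{\sig}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lm}{\Lambda}
\newcommand{\A}{\mathbf A}
\newcommand{\F}{\mathbf F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\osc}{\operatornamewithlimits{osc}}
\newcommand{\essup}{\operatornamewithlimits{ess\,sup}}
\renewcommand{\rho}{\varrho}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title[Optimal H\"older exponents for degenerate phase transitions]{Optimal H\"older exponents\\ for degenerate phase transitions}
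\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the regularity of the temperature in the $N$-dimensional, two-phase Stefan problem with diffusion of $p$-Laplacian type, when $p>N$. For the $p$-Laplacian itself, weak solutions are H\"older continuous with exponents
\[
\frac{p-N}{p-1}\ \text{ in space},\qquad \frac{p-N}{N(p-2)+p}\ \text{ in time},
\]
and neither can be increased. For measurable structures with ellipticity ratio $\Lm$ and $N\ge2$, the best exponent is $\Lm^{-\frac{p^2}{(p-2)(p-N)}}$, up to powers of $\ln\Lm$.
\end{abstract}

\maketitle

\section{Introduction}

When a material melts or freezes at a fixed temperature, its enthalpy jumps by the latent heat. If the heat flux obeys a power law, conservation of energy leads to the two-phase Stefan problem
\begin{equation}\label{Eq:1}
\pl_t\beta(u)-\dvg\A(x,t,u,Du)\ni0\quad\text{weakly in }E_T=E\times(0,T].
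\end{equation}
The unknown $u$ is the temperature, $E\subset\rr^N$ is open, and for a latent heat $\nu>0$,
\begin{equation}\label{Eq:beta}
\beta(s)=s\ \text{ if }s>0,\qquad\beta(0)=[-\nu,0],\qquad\beta(s)=s-\nu\ \text{ if }s<0.
\end{equation}
The flux $\A$ is a Carath\'eodory vector field such that, for some $p>1$ and $0<C_o\le C_1$,
\begin{equation}\label{Eq:A}
\A(x,t,z,\xi)\cdot\xi\ge C_o|\xi|^p,\qquad|\A(x,t,z,\xi)|\le C_1|\xi|^{p-1}.
\end{equation}
We call $\Lm=C_1/C_o$ the ellipticity ratio. The model flux $\A_p(\xi)=|\xi|^{p-2}\xi$ gives the $p$-Laplacian $\Delta_p$. Up to a constant factor, it is the only flux with $\Lm=1$.

Continuity of the temperature goes back to \cite{CE,DB82,Sacks,Ziemer} for $p=2$ and to \cite{Urb} for $p>2$; see \cite{GL} for more general enthalpies. Baroni, Kuusi and Urbano \cite{BKU} obtained a modulus of continuity of the form $|\ln r|^{-\sig}$. Gianazza, Liao and Urbano \cite[Theorem~1.1]{GLU} then discovered that much more is true for large $p$. If $p=N\ge3$, the modulus improves to $\exp(-c|\ln r|^{1/N})$. If $p>\max\{2,N\}$, it improves to $r^\gm$ for some $\gm(N,p,C_o,C_1)>0$. Their exponent is not explicit, and they ask for an explicit one, already for the $p$-Laplacian.

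We answer this question by finding the optimal exponent for the $p$-Laplacian, and the optimal power of $\Lm$ for the class \eqref{Eq:A} when $N\ge2$. Set
\[
\gm_*=\frac{p-N}{p-1},\qquad\alpha_*=\frac{\gm_*}{p-\gm_*(p-2)}=\frac{p-N}{N(p-2)+p},\qquad\kappa=\frac{p^2}{(p-2)(p-N)},
\]
and write $Q_R(\theta)=B_R\times(-\theta R^p,0]$.

\begin{theorem}\label{Thm:1}
Let $u$ be a bounded, local weak solution to \eqref{Eq:1}--\eqref{Eq:A}, whose oscillation over $(x_o,t_o)+Q_R(M^{2-p})\subset E_T$ is at most $M$. In each of the two cases below, for all $(x_i,t_i)\in(x_o,t_o)+Q_{R/4}(M^{2-p})$, $i=1,2$,
\begin{equation}\label{Eq:H}
|u(x_1,t_1)-u(x_2,t_2)|\le CM\bigg[\frac{|x_1-x_2|}R+\Big(\frac{|t_1-t_2|}{M^{2-p}R^p}\Big)^{\frac1{p-\gm(p-2)}}\bigg]^\gm.
\end{equation}

\noindent\textbf{(I)} If $p>N$ and $\A=\A_p$, then $\gm=\gm_*$ and $C=C(N,p)$.

\smallskip
\noindent\textbf{(II)} If $p>\max\{2,N\}$ and $\A$ is any field satisfying \eqref{Eq:A}, then $C=C(N,p,C_o,C_1)$ and
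\[
\gm=c(N,p)\,\Lm^{-\kappa}(\ln2\Lm)^{-\frac{2p-2}{p-2}}.
\]
\end{theorem}

No constant depends on $\nu$. Moreover, the hypothesis made in \cite{BKU,GLU} that $u$ is a limit of solutions to regularized problems is not needed. The second result shows that the theorem is sharp.

\begin{theorem}\label{Thm:2}
Let $\nu>0$.

\smallskip
\noindent\textbf{(I)} If $p>N$ and $\A=\A_p$, there are a bounded weak solution $u$ in $B_1\times(0,\infty)$ and $T,c>0$ such that, for $x\in B_1$ and for $t>T$ close to $T$,
\[
u(0,T)=0,\qquad u(x,T)\ge c|x|^{\gm_*},\qquad u(0,t)\ge c(t-T)^{\alpha_*}.
\]

\noindent\textbf{(II)} If $p>N\ge2$, there is $b=b(N,p)$ with the following property. For every large $\Lm$, there are a field $\A$ satisfying \eqref{Eq:A} with $C_1/C_o=\Lm$ and a bounded weak solution $u$ in $B_1\times(-1,0]$ such that
\[
\sup_{-\rho<t<0}[u(\cdot,t)]_{C^{0,\gm}(B_\rho)}=\infty\qquad\text{for all }\rho\in(0,1)\text{ and all }\gm>\Lm^{-\kappa}(\ln\Lm)^b.
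\]
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
Diffusion & Range & Exponent in \cite{GLU} & Best exponent in space\\ \hline
$p$-Laplacian & $p>N\ge1$ & implicit, for $p>2$ & $\gm_*$, attained\\
class \eqref{Eq:A} & $p>N\ge2$ & implicit & $\Lm^{-\kappa}(\ln\Lm)^{O(1)}$ as $\Lm\to\infty$\\ \hline
\end{tabular}
\medskip
\caption{H\"older exponents}\label{Table}
\end{table}

Table~\ref{Table} collects these conclusions. We do not determine the power of the logarithm, nor the best power of $\Lm$ when $N=1$, and we do not treat $p\le N$. For linear elliptic equations, the dependence of the exponent on the ellipticity is algebraic in the plane \cite{PS} and, by recent work of Guerra \cite{Guerra}, exponential in higher dimensions. Lipschitz bounds for $N=1$, $p=2$ are classical. Melting balls, which underlie Theorem~\ref{Thm:2}(I), are analysed for $p=2$ in \cite{HV,KW}.

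The exponent $\gm_*$ is that of the fundamental solution of $\Delta_p$, and it does not depend on the form of the enthalpy. The following theorem allows infinitely many phases, as well as sign-changing solutions of doubly nonlinear equations.

\begin{theorem}\label{Thm:3}
Let $p>N$, and let $\beta$ be any strictly increasing, maximal monotone graph defined on $\rr$. Let $u$ be a weak solution to $\pl_t\beta(u)\ni\Delta_pu$ in $B_R\times(0,T)$, with $\mu^-\le u\le\mu^+$. Fix any $s_o\in\rr$, and let $m$ be the $\mathrm d\beta$-measure of $[\mu^-,\mu^+]\setminus\{s_o\}$. Then, for a.e.\ $t\in(\frac12T,T)$ and all $x,y\in B_{R/2}$,
\[
|u(x,t)-u(y,t)|\le C(N,p)\bigg[\mu^+-\mu^-+\Big(\frac{mR^p}T\Big)^{\frac1{p-1}}\bigg]\Big(\frac{|x-y|}R\Big)^{\gm_*}.
\]
\end{theorem}

\subsection{New techniques}
To reach an exact exponent, we compare $u(x,t)-u(y,t)$ directly with a perturbation of $|x-y|^{\gm_*}$, in the spirit of Ishii and Lions \cite{IL}. The usual argument at a maximum point breaks down, since the equation gives no lower bound on the rate of change of $u$ where $\beta$ is steep. We therefore replace the increment $b-a$ between two temperatures by
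\[
G(a,b)=b-a+\int_{\rr\setminus\{s_o\}}(b-s)_+(s-a)_+\dd\beta(s).
\]
This function is convex in each variable, and its convexity produces dissipation precisely at the temperatures where heat is stored. One jump of $\beta$ can be left out because two different temperatures cannot both equal $s_o$. This explains the independence of $\nu$.

The comparison is carried out in integral form, so that it applies directly to weak solutions. Here we borrow from Kruzhkov's doubling of variables \cite{Kr,Otto} and from the convexity argument of Alt and Luckhaus \cite{AL}. Related two-point functionals are used for conservation laws in \cite{GP}.

For Theorem~\ref{Thm:1}(II), we keep the idea of \cite{GLU} of working on a time slice and propagating pointwise information forward; a variant due to Liao is also quoted there. We claim no novelty for this scheme. The point is to propagate with only a logarithmic loss in $\Lm$. The matching example is a self-similar function, defined through its level sets. It is then modified by fine oscillations orthogonal to the flux, a device taken from convex integration, cf.\ \cite{MRS}.

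\subsection{Organization of the paper}
Section~\ref{S:2} contains the definitions and the energy estimates. Section~\ref{S:3} develops the two-point argument and proves Theorem~\ref{Thm:3}. Theorems~\ref{Thm:1} and \ref{Thm:2} are proved in Sections~\ref{S:4} and \ref{S:5}. Two auxiliary constructions are deferred to the appendices.

\section{Preliminary results}\label{S:2}

\subsection{Notation and definitions}
Throughout, $p>N$, and functions in $W^{1,p}$ are identified with their continuous representatives. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $N$ and $p$. We write $s_\pm=\max\{\pm s,0\}$.

For $\beta$ as in Theorem~\ref{Thm:3}, the inverse $\Theta=\beta^{-1}$ is a continuous, non-decreasing function, and $\mathrm d\beta$ is the image of Lebesgue measure under $\Theta$.

\begin{definition}
A bounded function $u$ with $Du\in L^p_{\rm loc}$ is a local weak solution to \eqref{Eq:1} if there is a measurable $w$ such that $w\in\beta(u)$ a.e., that is, $u=\Theta(w)$, and $\pl_tw=\dvg\A(x,t,u,Du)$ in the sense of distributions.
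\end{definition}

A Lebesgue point of $t\mapsto w(\cdot,t)\in L^1_{\rm loc}$ will be called a \emph{Lebesgue time}. For Lebesgue times $t_1<t_2$ and compactly supported $\zeta\in W^{1,p}(E)$, we have
\begin{equation}\label{Eq:inc}
\int[w(x,t_2)-w(x,t_1)]\zeta\dd x=-\int_{t_1}^{t_2}\!\!\int\A(x,t,u,Du)\cdot D\zeta\dd x\dd t.
\end{equation}

\subsection{Energy estimates}
For the rest of this section, $u$ solves \eqref{Eq:1}--\eqref{Eq:A}. Given $l\in\rr$, pick $w_l\in\beta(l)$ and set $S_l^\pm(w)=\pm\int_{w_l}^w(\Theta(\sig)-l)_\pm\dd\sig$. By \eqref{Eq:beta},
\[
S_l^\pm(w)\ge\tfrac12(u-l)_\pm^2,
\]
with equality wherever $(u-l)_\pm=0$, and with equality everywhere if $\pm l\ge0$.

\begin{lemma}\label{Lm:en}
For Lebesgue times $t_1<t_2$ and Lipschitz, compactly supported $\zeta=\zeta(x)\ge0$,
\begin{multline*}
\int S_l^\pm(w)\zeta^p\dd x\bigg|_{t_1}^{t_2}+\frac{C_o}2\int_{t_1}^{t_2}\!\!\int\zeta^p|D(u-l)_\pm|^p\dd x\dd t\\
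\le C\,C_o\Lm^p\int_{t_1}^{t_2}\!\!\int(u-l)_\pm^p|D\zeta|^p\dd x\dd t.
\end{multline*}
\end{lemma}

\begin{proof}
By convexity, $S_l^\pm(w(t))-S_l^\pm(w(t-h))\le\pm(u(t)-l)_\pm[w(t)-w(t-h)]$. Multiply by $\zeta^p/h$, integrate, use \eqref{Eq:inc}, and let $h\downarrow0$. This bounds the first term in the statement by $\mp\iint\A\cdot D[(u-l)_\pm\zeta^p]$. Now apply \eqref{Eq:A} and Young's inequality.
\end{proof}

A linear change of time multiplies $\A$ by a constant and preserves $\Lm$. It allows us to arrange that
\begin{equation}\label{Eq:norm}
C_o=\Lm^{-p}.
\end{equation}

\subsection{A De Giorgi-type lemma}
The next result is a version of \cite[Lemma~2.3]{GLU} in which the dependence on $\Lm$ is only logarithmic.

\begin{lemma}\label{Lm:DG}
Assume $p>2$ and \eqref{Eq:norm}. Suppose that $\pm(\mu-u)\ge0$ in $B_\rho\times(t_1,t_2)$, and that $\pm(\mu-u)\ge k>0$ in $B_\rho$ at the Lebesgue time $t_1$. There is $c_o(N,p)>0$ such that, if
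\[
t_2-t_1\le c_o\,k^{2-p}\rho^p(\ln2\Lm)^{-p},
\]
then $\pm(\mu-u)\ge\frac12k$ a.e.\ in $B_{\rho/2}\times(t_1,t_2)$.
\end{lemma}

\begin{proof}
Consider the upper sign. By scaling, which changes $\nu$ but not $C_o$ or $C_1$, let $k=\rho=1$. Put $\tau=t_2-t_1\le1$ and $f=(u-\mu+1)_+\in[0,1]$. For $l\ge0$, the function $g=(f-l)_+$ vanishes at $t_1$, so Lemma~\ref{Lm:en} gives
\begin{equation}\label{Eq:en0}
\essup_{t_1<t<t_2}\int g^2\zeta^p\dd x+\Lm^{-p}\iint\zeta^p|Dg|^p\dd x\dd t\le C\iint g^p|D\zeta|^p\dd x\dd t.
\end{equation}

We first discard the gradient term. For an integer $j\ge1$ and $0\le i\le j$, let $X_i$ be the essential supremum in time of the integral of $f^2$ over $B_{1-i/(4j)}$. Since $f^p\le f^2$, \eqref{Eq:en0} yields $X_{i+1}\le Cj^p\tau X_i$. Hence $X_j\le2^{-j}|B_1|$, provided $\tau\le cj^{-p}$.

Next, let
\[
f_i=(f-\tfrac12+2^{-i-1})_+,\qquad\rho_i=\tfrac12+2^{-i-2},\qquad Y_i=\int_{t_1}^{t_2}\!\!\int_{B_{\rho_i}}f_i^p\dd x\dd t.
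\]
Let $\zeta$ be a standard cutoff between $B_{\rho_{i+1}}$ and $B_{\rho_i}$. To $v=f_{i+1}\zeta^{p/2}$ we apply the embedding \cite[Chapter~I, Proposition~3.1]{DB},
\[
\iint|v|^{p\frac{N+2}N}\le C\Big(\iint|Dv|^p\Big)\Big(\essup_t\int v^2\Big)^{\frac pN}.
\]
The set $[v>0]$ has measure at most $2^{(i+2)p}Y_i$. H\"older's inequality and \eqref{Eq:en0} therefore give
\[
Y_{i+1}\le C^{i+1}\Lm^{\frac{pN}{N+2}}Y_i^{1+\frac p{N+2}}.
\]
It follows that $Y_i\to0$ if $Y_0\le c\Lm^{-N}$; see \cite[Chapter~I, Lemma~4.1]{DB}. Since $Y_0\le X_j$, this holds for some $j\le C\ln2\Lm$, which determines $c_o$.
\end{proof}

\section{A two-point estimate for the $p$-Laplacian}\label{S:3}

This section is devoted to the following normalized statement.

\begin{proposition}\label{Prop}
In the setting of Theorem~\ref{Thm:3}, suppose that $R=T=1$, $\mu^-=0$, $\mu^+\le1$ and $m\le1$. Then, for a.e.\ $t\in(0,1)$,
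\[
u(x,t)-u(y,t)\le Ct^{-\frac1p}|x-y|^{\gm_*}\qquad\text{for all }x,y\in B_{1/2}.
\]
\end{proposition}

Theorem~\ref{Thm:3} follows at once. Indeed, if $u$ is not constant, let $K$ be the square bracket in its statement, and apply the proposition to the temperature $[u(Rx,Tt)-\mu^-]/K$, with enthalpy $R^pK^{1-p}T^{-1}w(Rx,Tt)$.

\subsection{Preliminary estimates}
Define $\Phi$ on $[0,2]$ by
\[
\Phi(0)=0,\qquad\Phi'(r)=\big[r^{1-N}(3-r^{\frac1p})\big]^{\frac1{p-1}}.
\]
Then $\Phi'(r)$ is comparable to $r^{\gm_*-1}$, and $\Delta_p\Phi(|x|)=-\frac1p|x|^{\frac1p-N}$ for $x\ne0$. Fix a smooth $\psi:\rr^N\to[0,2]$ that vanishes in $B_{1/2}$ and equals $2$ outside $B_{3/4}$. For $x,y\in B_1$ and $0<t<1$, set
\[
\varphi(x,y,t)=L\,\Phi(|x-y|)+\psi(x)+\psi(y),\qquad L=L(t)=L_ot^{-\frac1p}.
\]
Since $p(1-\gm_*)<N$, we have $D_x\varphi(\cdot,y,t)\in L^p(B_1)$, uniformly in $y$.

\begin{lemma}\label{Lm:phi}
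If $L_o\ge C(N,p)$, then $|D_x\varphi|\ge cL$ and $\dvg_x\A_p(D_x\varphi)\le0$ for $x\ne y$. The same holds in the variable $y$.
\end{lemma}

\begin{proof}
Let $r=|x-y|$ and $e=(x-y)/r$. We have $D_x\varphi=L\Phi'(r)e+D\psi$ and $\Phi'\ge c$, which gives the first claim. The unit vector $n=D_x\varphi/|D_x\varphi|$ satisfies $|n-e|\le C/(L\Phi'(r))$, and $n=e$ if $N=1$. The Hessian of $L\Phi(|x-y|)$ is bounded by $CL\Phi'(r)/r$. Replacing $n$ by $e$, we thus obtain
\[
|D_x\varphi|^{2-p}\dvg_x\A_p(D_x\varphi)=\Delta_x\varphi+(p-2)D_x^2\varphi\,n\cdot n\le-cLr^{\gm_*+\frac1p-2}+C\,\frac{N-1}r+C.
\]
The exponent $\gm_*+\frac1p-2$ is less than $-1$ if $N\ge2$, and negative if $N=1$. In both cases the right-hand side is negative for large $L_o$.
\end{proof}

Let $\mm$ be the restriction of $\mathrm d\beta$ to $[0,\mu^+]\setminus\{s_o\}$. Its mass is at most $1$. For $a,b\in[0,1]$, put
\[
G(a,b)=b-a+\int(b-s)_+(s-a)_+\dd\mm(s).
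\]
This function increases in $b$, decreases in $a$, and satisfies
\begin{equation}\label{Eq:G}
b-a\le G(a,b)\le2(b-a)_+.
\end{equation}
Fix $\eps>0$ and a smooth, non-decreasing function $\eta$ that vanishes exactly on $(-\infty,\eps]$. The next lemma concerns a single time slice and does not use the equation.

\begin{lemma}\label{Lm:slice}
Let $v\in W^{1,p}_{\rm loc}(B_1)$ take values in $[0,1]$. Fix $t\in(0,1)$, $y\in B_1$ and $a\in[v(y),1]$. Then
\begin{multline}\label{Eq:sl1}
\int_{B_1}\A_p(Dv)\cdot D_x\big[\eta(G(a,v)-\varphi)\big]\dd x\\
\ge cL^{p+1}\int_{B_1}\Phi(|x-y|)\int_{[0,v(x)]}\eta'(G(a,s)-\varphi)\dd\mm(s)\dd x.
\end{multline}
Likewise, for fixed $x\in B_1$ and $b\in[0,v(x)]$,
\begin{multline}\label{Eq:sl2}
-\int_{B_1}\A_p(Dv)\cdot D_y\big[\eta(G(v,b)-\varphi)\big]\dd y\\
\ge cL^{p+1}\int_{B_1}\Phi(|x-y|)\int_{[v(y),1]}\eta'(G(s,b)-\varphi)\dd\mm(s)\dd y.
\end{multline}
\end{lemma}

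\begin{proof}
The function $g=G(a,\cdot)$ is convex. Its right derivative satisfies
\[
1\le g'\le2,\qquad\mathrm dg'(s)=(s-a)_+\dd\mm(s).
\]
Hence $\vartheta=(g')^{1-p}$ is right-continuous, and $-\mathrm d\vartheta\ge(p-1)2^{-p}\,\mathrm dg'$. The chain rules below hold a.e., because $g'$ has at most countably many jumps and $Dv=0$ a.e.\ on each level set of $v$.

Write $D=D_x$. The monotonicity of $\A_p$, applied to the vectors $Dv$ and $D\varphi/g'(v)$, gives
\begin{equation}\label{Eq:mon}
\A_p(Dv)\cdot D[\eta(g(v)-\varphi)]\ge\vartheta(v)\,\A_p(D\varphi)\cdot D[\eta(g(v)-\varphi)].
\end{equation}
For $z\ge0$, let $Z(b,z)=\int_0^b\vartheta(s)g'(s)\eta'(g(s)-z)\dd s\ge0$. Since $g(0)\le0$, an integration by parts shows that
\[
\pl_zZ(b,z)=-\vartheta(b)\eta'(g(b)-z)+\int_{(0,b]}\eta'(g(s)-z)\dd\vartheta(s).
\]
Consequently,
\begin{equation}\label{Eq:Z}
\vartheta(v)D[\eta(g(v)-\varphi)]=D[Z(v,\varphi)]-D\varphi\int_{(0,v]}\eta'(g(s)-\varphi)\dd\vartheta(s).
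\end{equation}
The function $Z(v,\varphi)$ vanishes wherever $g(v)\le\varphi+\eps$. By \eqref{Eq:G}, this happens outside $B_{3/4}$. It also happens near $y$, because $v$ is continuous and $a\ge v(y)$. Lemma~\ref{Lm:phi} then gives $\int\A_p(D\varphi)\cdot D[Z(v,\varphi)]\dd x\ge0$. By \eqref{Eq:mon} and \eqref{Eq:Z}, the left-hand side of \eqref{Eq:sl1} is at least
\[
c\int_{B_1}|D\varphi|^p\int_{[0,v(x)]}\eta'(G(a,s)-\varphi)(s-a)_+\dd\mm(s)\dd x.
\]
Here $|D\varphi|\ge cL$. Wherever $\eta'\ne0$, we also have $2(s-a)_+\ge G(a,s)>\varphi\ge L\Phi$. This proves \eqref{Eq:sl1}. Estimate \eqref{Eq:sl2} follows by reflecting $v$ and $\mm$ through $s\mapsto1-s$.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop}}
Let $[w^-,w^+]=\beta([0,\mu^+])$. For $w_1,w_2$ in this interval, define
\[
P(w_1,w_2;x,y,t)=\int_{w^-}^{w_1}\!\!\int_{w_2}^{w^+}\eta\big(G(\Theta(\sig_2),\Theta(\sig_1))-\varphi(x,y,t)\big)\dd\sig_2\dd\sig_1,
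\]
and consider
\[
\mathcal E(t)=\iint_{B_1\times B_1}P(w(x,t),w(y,t);x,y,t)\dd x\dd y\ge0.
\]
The integrand is bounded, and it vanishes unless $L(t)\Phi(|x-y|)\le2$. Thus $\mathcal E(t)\to0$ as $t\downarrow0$. We shall prove that $\mathcal E$ is non-increasing.

The derivatives of $P$ in its first two arguments are
\begin{align*}
P_1&=\int_{w_2}^{w^+}\eta\big(G(\Theta(\sig_2),\Theta(w_1))-\varphi\big)\dd\sig_2,\\
P_2&=-\int_{w^-}^{w_1}\eta\big(G(\Theta(w_2),\Theta(\sig_1))-\varphi\big)\dd\sig_1.
\end{align*}
Each $P_i$ is non-decreasing in $w_i$, so $P$ is separately convex. Now let $w_1=w(x,t)$ and $w_2=w(y,t)$, and denote by $w_1^h,w_2^h$ the same quantities at time $t-h$. Omitting $x,y$ from the notation, we get
\begin{align*}
P(w_1,w_2;t)-P(w_1^h,w_2^h;t-h)&\le P_1(w_1,w_2;t)(w_1-w_1^h)+P_2(w_1^h,w_2;t)(w_2-w_2^h)\\
&\quad+P(w_1^h,w_2^h;t)-P(w_1^h,w_2^h;t-h).
\end{align*}
The factor $P_1$ depends on $w_1$ only through $u(x,t)$. For fixed $y$, it therefore belongs to $W^{1,p}$ as a function of $x$, with support in $\overline B_{3/4}$, and it is admissible in \eqref{Eq:inc}. The same holds for $P_2$ as a function of $y$, for fixed $x$.

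Integrate in $x$ and $y$, use \eqref{Eq:inc} in both terms, divide by $h$, and let $h\downarrow0$. The time averages of $\A_p(Du)$ converge in $L^{p/(p-1)}_{\rm loc}$. Also, $w_i^h\to w_i$ boundedly and in measure, so that
\[
\big|D_y[P_2(w_1^h,w_2;t)-P_2(w_1,w_2;t)]\big|\le C(\eta)\,|w_1^h-w_1|\,\big(|Du(y,t)|+|D_y\varphi|\big)\longrightarrow0
\]
in $L^p_{\rm loc}$ with respect to $(x,y,t)$. We conclude that, in the sense of distributions on $(0,1)$,
\[
\mathcal E'\le\iint\Big\{\pl_tP-\A_p(Du(x,t))\cdot D_x[P_1]-\A_p(Du(y,t))\cdot D_y[P_2]\Big\}\dd x\dd y.
\]
Here $\pl_tP$ is the derivative in the last argument, and $-\pl_t\varphi=L\Phi/(pt)$.

In $P_1$ we have $\Theta(\sig_2)\ge u(y,t)$, so \eqref{Eq:sl1} applies with $a=\Theta(\sig_2)$. In $P_2$, estimate \eqref{Eq:sl2} applies with $b=\Theta(\sig_1)$. Let $\chi(\sig)$ be the indicator function of $[\Theta\ne s_o]$. By the definition of $\mm$, every Borel function $f\ge0$ satisfies
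\[
\int_{[0,u(x,t)]}f\dd\mm\ge\int_{w^-}^{w_1}f(\Theta)\chi\dd\sig,\qquad\int_{[u(y,t),1]}f\dd\mm\ge\int_{w_2}^{w^+}f(\Theta)\chi\dd\sig.
\]
Recalling that $L^p=L_o^p/t$, we arrive at
\[
\mathcal E'\le\iint\frac{L\Phi}t\int_{w^-}^{w_1}\!\!\int_{w_2}^{w^+}\eta'\,\Big[\frac1p-cL_o^p\big(\chi(\sig_1)+\chi(\sig_2)\big)\Big]\dd\sig_2\dd\sig_1\dd x\dd y,
\]
with $\eta'$ evaluated at $G(\Theta(\sig_2),\Theta(\sig_1))-\varphi$. Wherever $\eta'\ne0$, we have $\Theta(\sig_1)>\Theta(\sig_2)$, and hence $\chi(\sig_1)+\chi(\sig_2)\ge1$. For $L_o=L_o(N,p)$ large, it follows that $\mathcal E'\le0$, and so $\mathcal E=0$ a.e.

If $G(u(y,t),u(x,t))>\varphi+\eps$, then $w_1>w_2$, and $P>0$ by the continuity of $\Theta$. Therefore,
\[
u(x,t)-u(y,t)\le G(u(y,t),u(x,t))\le\varphi(x,y,t)+\eps\qquad\text{a.e.}
\]
Since $L_o$ does not depend on $\eps$, we may let $\eps\downarrow0$. As $\psi=0$ in $B_{1/2}$, the proposition follows.\qed

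\section{Proof of Theorem~\ref{Thm:1}}\label{S:4}

Replacing $u$ by $M^{-1}u(x_o+Rx,t_o+M^{2-p}R^pt)$, we may assume that $M=R=1$ and $(x_o,t_o)=(0,0)$. This changes $\nu$, but not $C_o$ or $C_1$. Estimate \eqref{Eq:H} refers to the continuous representative produced by the proof.

\subsection{The $p$-Laplacian}
Apply Theorem~\ref{Thm:3} with $s_o=0$, so that $m\le1$. For a.e.\ $t\in(-\frac12,0)$, we get $[u(\cdot,t)]_{C^{0,\gm_*}(B_{1/2})}\le C$. It remains to estimate the increments in time.

Fix $y\in B_{1/4}$ and $r\le\frac14$. For the above times, $\osc_{B_r(y)}u(\cdot,t)\le\omega$, where $\omega=Cr^{\gm_*}$. Let $t_1$ be one of them that is also a Lebesgue time, and set
\[
l=\sup_{B_r(y)}u(\cdot,t_1),\qquad f(t)=\sup_{B_r(y)}(u(\cdot,t)-l)_+.
\]
Since $(u-l)_+\ge f(t)-\omega$ in $B_r(y)$, Lemma~\ref{Lm:en} gives, for a.e.\ $t>t_1$,
\[
(f(t)-\omega)_+^2\le Y(t),\qquad\text{where }Y(t)=\frac C{r^p}\int_{t_1}^tf(s)^p\dd s.
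\]
The function $Y$ is continuous and vanishes at $t_1$. As long as $Y\le\omega^2$, we have $f\le2\omega$, and thus $Y(t)\le C\omega^pr^{-p}(t-t_1)$. Hence $f(t)\le2\omega$ for a.e.\ $t$ with $0<t-t_1\le c\,\omega^{2-p}r^p$.

The bound from below is obtained in the same way. Thus $|u(y,t)-u(y,t_1)|\le Cr^{\gm_*}$ for a.e.\ $t$ with $0<t-t_1\le cr^{p-\gm_*(p-2)}$. This proves part (I).

\subsection{General structure: reduction of the oscillation}
Assume $p>\max\{2,N\}$ and \eqref{Eq:norm}. Suppose that $|u-l|\le\frac12$ in $Q_1(1)$. We treat the case $l\ge0$; if $l<0$, one works with $(u-l)_-$ instead.

Since $S_l^+(w)=\frac12(u-l)_+^2$, Lemma~\ref{Lm:en} provides a Lebesgue time $\bar t\in(-1,-\frac12)$ with
\[
\int_{B_{1/2}}|D(u(\cdot,\bar t)-l)_+|^p\dd x\le C\Lm^p.
\]
Let $\rho=c\Lm^{-\frac p{p-N}}\le\frac12$, with $c$ small. By Morrey's inequality,
\[
\osc_{B_\rho}(u(\cdot,\bar t)-l)_+\le C\Lm\rho^{1-\frac Np}\le\tfrac14.
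\]
So either $u(\cdot,\bar t)\le l+\frac14$ in the whole of $B_\rho$, or $u(\cdot,\bar t)\ge l$ in the whole of $B_\rho$. Accordingly, we apply Lemma~\ref{Lm:DG} on $(\bar t,0)$ with $\mu=l+\frac12$ or $\mu=l-\frac12$, and with
\[
k=c\Big(\frac\rho{\ln2\Lm}\Big)^{\frac p{p-2}}\le\frac14.
\]
In both cases, the oscillation of $u$ over $B_{\rho/2}\times(-\frac12,0)$ is at most $1-\frac12k$.

\subsection{General structure: derivation of the exponent}
Let $\lambda=\frac12\rho$. Since $|\ln\lambda|\le C\ln2\Lm$, the number
\[
\gm=c\,\Lm^{-\kappa}(\ln2\Lm)^{-\frac p{p-2}-1}
\]
satisfies $\lambda^\gm\ge1-\gm|\ln\lambda|\ge1-\frac12k$ for small $c$. Moreover, $\lambda^{p-\gm(p-2)}\le\frac12$. By scaling, the previous subsection shows that
\[
\osc_{Q_r(\omega^{2-p})}u\le\omega\quad\Longrightarrow\quad\osc_{Q_{\lambda r}((\lambda^\gm\omega)^{2-p})}u\le\lambda^\gm\omega,
\]
for cylinders with any vertex. We iterate this implication and undo the change of time that led to \eqref{Eq:norm}. The oscillation of $u$ over $B_r(y)\times(s-r^{p-\gm(p-2)},s]$ is then at most $Cr^\gm$, for all $(y,s)\in Q_{1/4}(1)$ and $r\le c$. Here $C$ and $c$ depend also on $C_o$ and $C_1$. This proves part (II).\qed

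\section{Proof of Theorem~\ref{Thm:2}}\label{S:5}

\subsection{A melting ball}
The transformation $u\mapsto\lambda u(x,\lambda^{p-2}t)$ multiplies the latent heat by $\lambda$. It is therefore enough to prove (I) for one value of $\nu$.

Put $q=N/\gm_*\ge1$, and write radial functions in terms of $z=|x|^{\gm_*}$. Then
\begin{equation}\label{Eq:rad}
\Delta_p[U(z)]=\gm_*^p\,z^{1-q}\,\pl_z\big(|U_z|^{p-2}U_z\big).
\end{equation}
As initial data, we take
\[
z_o=\frac1{64q},\qquad U_0(z)=\frac{(z-z_o)_+}{1-z_o},\qquad w_0=U_0-\nu\mathbf 1_{[z<z_o]}.
\]
The following lemma is proved in Appendix~\ref{A:1}.

\begin{lemma}\label{Lm:ex}
There is a continuous weak solution $u=U(z,t)$ in $B_1\times(0,\infty)$ such that $U_0\le U\le1$, the function $U$ is convex in $z$ with $0\le U_z\le2$, and both $u$ and $w$ are non-decreasing in $t$. Moreover, for a.e.\ $t_1<t_2$, and also for $t_1=0$ with $w(\cdot,0)=w_0$,
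\begin{equation}\label{Eq:mass}
c\int_{t_1}^{t_2}(1-u(0,t))^{p-1}\dd t\le\int_{B_1}[w(x,t_2)-w(x,t_1)]\dd x\le C(t_2-t_1),
\end{equation}
with $c$ and $C$ independent of $\nu$.
\end{lemma}

Since $w$ is bounded, \eqref{Eq:mass} shows that $T=\inf\{t>0:u(0,t)>0\}$ is finite. After time $T$, we have $w=u>0$. For $t=0$ and for $t<T$, the zero set of $u(\cdot,t)$ is a ball $[z\le\bar z(t)]$, with $\bar z(t)\le\bar z(0)=z_o$. In this ball $u$ vanishes at all earlier times, so $\pl_tw=0$ and $w=-\nu$ there. Hence \eqref{Eq:mass} gives $\nu\bar z(t)^q\le C(T-t)$.

Given $\delta>0$, we may thus choose $\nu$ so large that
\begin{equation}\label{Eq:ice}
\bar z(t)\le z_o\,\rho(t)^{1+\frac1q},\qquad\text{where }\rho(t)=\min\{1,\delta(T-t)\}^{\frac1{1+q}}.
\end{equation}
In particular, $\rho(0)=1$. For $0\le t<T$, consider the barrier
\[
\Psi(z,t)=\frac12\Big[z+z^{1+\frac1q}-\frac1{4q}\,\rho^{1+\frac1q}\Big(1-\frac z\rho\Big)_+^2\Big].
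\]
One has $\frac12\le\Psi_z\le2$ and $\Psi_{zz}\ge\frac1{4q}z^{\frac1q-1}$, so $\Delta_p\Psi\ge cz^{\frac1q-q}$ by \eqref{Eq:rad}. On the other hand, $\Psi_t=0$ for $z>\rho$, while for $z<\rho$,
\[
|\Psi_t|\le C\rho^{\frac1q}|\rho'|\le C\delta\rho^{\frac1q-q}\le C\delta z^{\frac1q-q}.
\]
We fix $\delta(N,p)$ so that $\Psi_t\le\Delta_p\Psi$ for $x\ne0$.

If $z\le z_o\rho^{1+1/q}$, then $z\le\frac12\rho$ and $\Psi<0$. By \eqref{Eq:ice}, the open set $[\Psi>0]$ is therefore contained in $[u>0]$, where $u_t=\Delta_pu$. Moreover, $\Psi(1,t)=1$, and $\Psi(\cdot,0)\le U_0$ by convexity. So $\Psi\le u$ on the parabolic boundary of $[\Psi>0]$. Testing the difference of the two relations with $(\Psi-\eps-u)_+$, as in the usual comparison principle, yields $u\ge\Psi$. Letting $t\uparrow T$, we find
\[
u(0,T)=0,\qquad u(x,T)\ge\tfrac12|x|^{\gm_*}.
\]

Finally, let $t>T$ be close to $T$, and define $r\in(0,\frac12)$ by $r^{\gm_*}=4u(0,t)$. For $s\in[T,t]$, we have $U(r^{\gm_*},s)-U(0,s)\ge\frac14r^{\gm_*}$. By convexity, $U_z(z,s)\ge\frac14$ for $z\ge r^{\gm_*}$. Using in \eqref{Eq:inc} a radially non-increasing cutoff between $B_r$ and $B_{2r}$, we obtain
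\[
c(t-T)\le\int_{B_{2r}}u(x,t)\dd x\le Cr^{N+\gm_*}.
\]
Since $N+\gm_*=p-\gm_*(p-2)$, this says that $u(0,t)\ge c(t-T)^{\alpha_*}$. Part (I) is proved.

\subsection{A self-similar function}\label{SS:ss}
We turn to part (II), so that $p>N\ge2$. The example will take place in a single phase. For small $\gm>0$, let
\[
n=p-\gm(p-2),\qquad d=n-N-\gm\ge\tfrac12(p-N),\qquad\theta=\gm^{p-2}/K,
\]
with $K\in[1,1/\gm]$ to be chosen. From now on, $X\lesssim Y$ means that $X\le|\ln\gm|^CY$ for all small $\gm$, with $C=C(N,p)$. The relation $X\approx Y$ means $X\lesssim Y\lesssim X$. Until $K$ is fixed, these bounds are uniform in $K$.

\begin{proposition}\label{Prop:ss}
There are $u\in C^1(\rr^N\times(-\infty,0))$ and a vector field $\F$, continuous for $x_N\ne0$, such that $u_t=\dvg\F$ weakly, $Du\ne0$, and
\begin{equation}\label{Eq:FDu}
\gm^{\frac p\kappa}|Du|^p\lesssim\F\cdot Du,\qquad|\F|^p\lesssim(\F\cdot Du)^{p-1}.
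\end{equation}
Furthermore, $u(\lambda x,\lambda^nt)=\lambda^\gm u(x,t)$ for $\lambda>0$, and $u$ has the sign of $x_N$. In $B_1\times(-1,0)$, we have $|u|\le2$ and $\F\cdot Du\in L^1$.
\end{proposition}

\begin{proof}
Write $x=(x',x_N)$, $r=|x'|$ and $\tau=-t$. We prescribe the level set $[u=s]$ as a graph $x_N=H(s,x',\tau)$, and then construct the fluxes across and along it.

\smallskip
\noindent\emph{Step 1: the level sets.} For $s\ge0$, define
\[
\rho=\big(r^n+s^{\frac n\gm}+\theta\tau\big)^{\frac1n},\qquad\sig=\frac s{\rho^\gm}\in[0,1),\qquad k=1+\gm-\sig,\qquad y=\frac{k^{p-2}\tau}{\rho^n},
\]
and
\[
H(s,x',\tau)=\mathcal H(\rho,\sig,\tau)=\rho\Big[\ln\frac{1+\gm}k-\frac\sig4\,\frac y{1+y}\Big].
\]
We have $\gm\le k\le2$ and $\frac12\sig\le\ln\frac{1+\gm}k\lesssim\sig$. Treating $\rho,\sig,\tau$ as independent variables, we find
\[
\frac\sig4\le\mathcal H_\rho\lesssim\sig,\qquad\frac\rho{2k}\le\mathcal H_\sig\lesssim\frac\rho k,\qquad\mathcal H_\tau=-\frac{\sig k^{p-2}\rho^{1-n}}{4(1+y)^2}.
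\]
Since $\sig^{\frac n\gm-1}\le\sig^{\frac1\gm}\le e^{-\frac{1-\sig}\gm}\le\gm/k$, we also have
\begin{equation}\label{Eq:ds}
\rho_s=\frac{\rho^{1-\gm}}\gm\,\sig^{\frac n\gm-1}\le\frac{\rho^{1-\gm}}k,\qquad\sig_s=\rho^{-\gm}\big(1-\sig^{\frac n\gm}\big).
\end{equation}
In particular, $H_s\ge\rho^{1-\gm}\big[\frac1{4\gm}\sig^{n/\gm}+\frac1{2k}(1-\sig^{n/\gm})\big]$. The derivative of $\mathcal H(\rho,s\rho^{-\gm},\tau)$ in $\rho$ is $\mathcal H_\rho-\gm\sig\mathcal H_\sig/\rho$, whose modulus is $\lesssim\sig$. Altogether,
\begin{equation}\label{Eq:Hder}
H_s\approx\frac{\rho^{1-\gm}}k,\qquad|D_{x'}H|\lesssim1,\qquad|H_\tau-\mathcal H_\tau|\lesssim\sig\theta\rho^{1-n}.
\end{equation}

\smallskip
\noindent\emph{Step 2: the total flux across a level set.} Let $\rho_o,\sig_o,k_o$ be the values at $r=0$, and set
\[
R=(\rho_o^n+k_o^{p-2}\tau)^{\frac1n}.
\]
From $\theta\tau\le\rho_o^n$ and $\theta\le k_o^{p-2}$, we get
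\begin{equation}\label{Eq:core}
(\rho_o/R)^n\ge\tfrac12\theta k_o^{2-p}\ge c\gm^{p-1}.
\end{equation}
For $r_1\le r_2$, we have $0\le k(r_2)-k(r_1)\le\gm\ln[\rho(r_2)/\rho(r_1)]$, and therefore
\begin{equation}\label{Eq:k}
k(r_1)\le k(r_2)\le k(r_1)\Big(1+\ln\frac{\rho(r_2)}{\rho(r_1)}\Big).
\end{equation}
Under $(s,x',\tau)\mapsto(\lambda^\gm s,\lambda x',\lambda^n\tau)$, the quantities $\rho,R,H$ are multiplied by $\lambda$, while $\sig,k,y$ do not change. Homogeneous estimates may thus be checked at points where $R=1$. At such points, \eqref{Eq:core} and \eqref{Eq:k} give
\begin{equation}\label{Eq:R1}
\begin{gathered}
|\ln\rho_o|\lesssim1,\qquad\rho^\gm\approx(1+r)^\gm,\qquad k_o\le k\lesssim k_o\ln(2+r),\\
\theta\rho_o^{N-n}\le Ck_o^{p-2}(\theta k_o^{2-p})^{\frac Nn}\le CK^{-\frac Nn}k_o^{p-2}.
\end{gathered}
\end{equation}
Moreover, $\rho^n(1+y)\ge1+r^n$, so that
\begin{equation}\label{Eq:Ht}
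0\le-\mathcal H_\tau\lesssim\sig k^{p-2}(1+r)^{1-n}.
\end{equation}
The reverse bound holds for $1\le r\le2$, where $y\lesssim1$. It follows that
\[
-\int_{\rr^{N-1}}\mathcal H_\tau\dd x'\approx\sig_ok_o^{p-2},\qquad\int_{\rr^{N-1}}|H_\tau-\mathcal H_\tau|\dd x'\lesssim\sig_o\theta\rho_o^{N-n}\lesssim K^{-\frac Nn}\sig_ok_o^{p-2}.
\]
We now fix $K$ as a sufficiently large power of $|\ln\gm|$. Then, for any $R$,
\[
W(s,\tau):=-\int_{\rr^{N-1}}H_\tau\dd x'\approx\sig_ok_o^{p-2}R^{N-n}.
\]
We claim that
\begin{equation}\label{Eq:J}
J(s,\tau):=\int_s^\infty W(s',\tau)\dd s'\approx k_o^{p-1}R^{-d}.
\end{equation}
To see this, scale so that $\theta\tau=1$. Then $R^n=1+s^{n/\gm}+K(k_o/\gm)^{p-2}$.

For $s\ge1$, we have $\gm\le k_o\le2\gm$ and $R\approx s^{1/\gm}$. Hence $W\approx\gm^{p-2}s^{(N-n)/\gm}$ and $J\approx\gm^{p-1}s^{-d/\gm}$, which is \eqref{Eq:J}.

For $s\le1$, we have $\sig_o\approx s$, $k_o\approx1+\gm-s$, $R^n\approx(k_o/\gm)^{p-2}$ and $R^\gm\approx1$. With $a=(p-2)N/n$, this gives
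\[
J\approx\gm^{p-1}+\gm^{p-2-a}\int_s^1s'(1+\gm-s')^a\dd s'\approx\gm^{p-2-a}k_o^{a+1}\approx k_o^{p-1}R^{-d}.
\]

\smallskip
\noindent\emph{Step 3: distribution of the flux.} Set
\[
\phi=k^{p-1}\rho^{1-N}(r+R)^{-d},\qquad\bar\phi=\frac R{r+R}\,\phi,
\]
and let $I,\bar I$ be their integrals in $x'$. By \eqref{Eq:R1} and \eqref{Eq:J}, $I\approx\bar I\approx J$. Choose a constant $\delta\approx1$ with $\delta I\le\frac12J$, and define
\[
j=\delta\phi+\frac{J-\delta I}{\bar I}\,\bar\phi.
\]
Then $j\approx\phi$ and $\int j\dd x'=J$.

We estimate $j_s$ at a point where $R=1$. By \eqref{Eq:ds} and \eqref{Eq:R1},
\[
\frac{|k_s|}k+\frac{\rho_s}\rho\lesssim\frac1{k\rho^\gm},\qquad|R_s|\lesssim\frac1{k_o},\qquad\frac1{k_o(1+r)}\lesssim\frac1{k\rho^\gm}\lesssim\frac1{k_o}.
\]
Hence $|\phi_s|\lesssim\phi/(k\rho^\gm)$ and $|\bar\phi_s|\lesssim\bar\phi/k_o\lesssim\phi/(k\rho^\gm)$. Since also $|J_s|=W\lesssim J/k_o$, the derivative in $s$ of $(J-\delta I)/\bar I$ has modulus $\lesssim1/k_o$. Thus $|j_s|\lesssim\phi/(k\rho^\gm)$.

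The function $H_\tau$ obeys the same bound, by \eqref{Eq:Hder} and \eqref{Eq:Ht}. Indeed, $\theta\rho^{1-n}\le\theta\rho_o^{N-n}\rho^{1-N}\lesssim k^{p-2}\rho^{1-N}$ for $r\le1$, and $\theta\le k^{p-2}$ suffices for $r\ge1$. So $f=H_\tau-j_s$ satisfies
\[
|f|\lesssim\frac\phi{k\rho^\gm}\approx k^{p-2}\rho^{1-N}(1+r)^{N-n},\qquad\int_{\rr^{N-1}}f\dd x'=-W-J_s=0.
\]
Define the radial field
\[
\mathbf q=\frac{x'}{r^{N-1}}\int_0^rf(r')\,(r')^{N-2}\dd r'=-\frac{x'}{r^{N-1}}\int_r^\infty f(r')\,(r')^{N-2}\dd r'.
\]
For $r\le1$, use the first formula and $|\ln\rho_o|\lesssim1$. For $r\ge1$, use the second formula and \eqref{Eq:k}. In both cases, $|\mathbf q|\lesssim k^{p-2}\rho^{2-N}(1+r)^{N-n}$. We have shown that, for any $R$,
\begin{equation}\label{Eq:lev}
H_\tau=\dvg_{x'}\mathbf q+j_s,\qquad j\approx\phi,\qquad|\mathbf q|\lesssim\phi H_s.
\end{equation}

\smallskip
\noindent\emph{Step 4: back to the original variables.} Extend $H$ and $\mathbf q$ as odd functions of $s$, and $j$ and the auxiliary quantities as even functions. Then $H$ is $C^1$, the function $j$ is continuous, and \eqref{Eq:lev} holds weakly across $s=0$. By \eqref{Eq:Hder}, $s\mapsto H$ is a diffeomorphism of $\rr$. Define $u$ and $\F$ by
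\[
H(u(x,t),x',-t)=x_N,\qquad\F=\Big(\frac{\mathbf q}{H_s},\ j+\frac{\mathbf q\cdot D_{x'}H}{H_s}\Big)\Big|_{s=u}.
\]
Then $u_t=H_\tau/H_s$ and $Du=(-D_{x'}H,1)/H_s$. Given a test function $\zeta$, let $\tilde\zeta(s,x')=\zeta(x',H)$. Since $\mathrm dx=H_s\dd s\dd x'$,
\[
\int\F\cdot D\zeta\dd x=\iint(\mathbf q\cdot D_{x'}\tilde\zeta+j\tilde\zeta_s)\dd s\dd x'=-\iint H_\tau\tilde\zeta\dd s\dd x'=-\int u_t\zeta\dd x.
\]
Next, $|Du|\approx k\rho^{\gm-1}$ and $1-N+(1-\gm)(p-1)=d$. Therefore,
\[
|\F|\lesssim\phi,\qquad\F\cdot Du=\frac j{H_s}\approx\phi|Du|,\qquad\frac\phi{|Du|^{p-1}}\approx\Big(\frac\rho{r+R}\Big)^d.
\]
By \eqref{Eq:core}, the last quantity lies between $c\,\theta^{d/n}$ and $1$. Since $(p-2)d/n=p/\kappa+O(\gm)$, we have $\theta^{d/n}\approx\gm^{p/\kappa}$, and \eqref{Eq:FDu} follows.

The homogeneity and the sign of $u$ are clear. If $|u|\ge1$ at a point of $B_1\times(-1,0)$, then $\sig\ge\frac12$ there, and $1\ge|H|\ge\frac14\rho\sig\ge\frac18|u|^{1/\gm}$. Hence $|u|\le2$. Finally, $|x_N|\lesssim\rho$, so that $\F\cdot Du\le C(\gm)(|x|+|t|^{1/n})^{-p(1-\gm)}$. This is integrable because $p(1-\gm)<N+n$.
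\end{proof}

\subsection{Reduction of the ellipticity ratio}
The pair $(u,\F)$ has an ellipticity ratio of order $\gm^{-p/\kappa}$. We lower it to $\gm^{-1/\kappa}$ by enlarging $|Du|$ while leaving $\F$ and $\F\cdot Du$ almost unchanged. The following lemma is proved in Appendix~\ref{A:2}.

\begin{lemma}\label{Lm:osc}
Let $N\ge2$, and let $\Omega\subset\rr^{N+1}$ be open and bounded. Let $\F$, $g>0$ and $\eps>0$ be continuous in $\Omega$, with $g\in L^p(\Omega)$ and $\eps$ bounded. There are $v$ and $\mathbf Y$, vanishing outside $\Omega$, such that $Dv\in L^p(\rr^{N+1})$, $v_t=\dvg\mathbf Y$ weakly in $\rr^{N+1}$, and
\[
|v|+|\mathbf Y|+|\F\cdot Dv|\le\eps,\qquad2g\le|Dv|\le4g\qquad\text{a.e.\ in }\Omega.
\]
\end{lemma}

Let $\Omega=(B_1\setminus[x_N=0])\times(-1,0)$. By \eqref{Eq:FDu}, there is a constant $\mu\approx\gm^{p/\kappa}$ such that the function $g$ defined by $\F\cdot Du=\mu g^p$ satisfies
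\[
|Du|\le g,\qquad|\F|\lesssim\mu^{1-\frac1p}g^{p-1}.
\]
Apply Lemma~\ref{Lm:osc} with $\eps=\min\{|t|,\mu g^p/(2+10g)\}$, and set $\tilde u=4+u+v$ and $\tilde\F=\F+\mathbf Y$. Then $\tilde u_t=\dvg\tilde\F$ in $B_1\times(-1,0)$, and a.e.
\[
g\le|D\tilde u|\le5g,\qquad\tilde\F\cdot D\tilde u\ge\tfrac12\mu g^p,\qquad|\tilde\F|\lesssim\mu^{1-\frac1p}g^{p-1}.
\]
Define
\[
\A(x,t,\xi)=\frac{|\xi|^{p-2}}{|D\tilde u|^p}\Big[(\tilde\F\cdot D\tilde u)\,\xi+(D\tilde u\cdot\xi)\,\tilde\F-(\tilde\F\cdot\xi)\,D\tilde u\Big].
\]
This is a Carath\'eodory field with $\A(x,t,D\tilde u)=\tilde\F$. It satisfies \eqref{Eq:A} with $C_o=\frac125^{-p}\mu$ and $C_1\lesssim\mu^{1-1/p}$, so that
\[
C_1/C_o\le\gm^{-\frac1\kappa}|\ln\gm|^C.
\]
Take $\gm=\Lm^{-\kappa}(\ln\Lm)^b$ with $b>\kappa C$. For large $\Lm$, the ratio is then at most $\Lm$, and we may enlarge $C_1$ to get equality.

Since $1\le\tilde u\le7$, the function $\tilde u$ is a bounded weak solution to \eqref{Eq:1} for every $\nu$. It is continuous by Theorem~\ref{Thm:1}, and $|v|\le|t|$. Hence, for $\lambda\in(0,1)$,
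\[
\tilde u(\lambda e_N,-\lambda^n)-\tilde u(0,-\lambda^n)\ge\lambda^\gm u(e_N,-1)-2\lambda^n.
\]
As $u(e_N,-1)>0$, this excludes every exponent larger than $\gm$. The proof of Theorem~\ref{Thm:2} is complete.\qed

\appendix

\section{Construction of the radial solution}\label{A:1}

We prove Lemma~\ref{Lm:ex} by implicit time discretization, with step $h$ and $u_0=U_0(z)$. Given a bounded, radial $w_i$, let $u_{i+1}$ minimize
\[
\int_{B_1}\Big[\frac hp|Dv|^p+\frac12v^2+\nu v_--w_iv\Big]\dd x\qquad\text{over }1+W_o^{1,p}(B_1).
\]
The minimizer is unique, hence radial, say $u_{i+1}=U_{i+1}(z)$. Its Euler--Lagrange equation is $w_{i+1}-w_i=h\Delta_pu_{i+1}$, with $w_{i+1}\in\beta(u_{i+1})$. Integrating over $B_r$ gives
\begin{equation}\label{Eq:flux}
h\,|\pl B_1|\,\gm_*^{p-1}\big(|U_{i+1}'|^{p-2}U_{i+1}'\big)(r^{\gm_*})=\int_{B_r}(w_{i+1}-w_i)\dd x.
\end{equation}

Suppose that $u_i\ge0$ and $\Delta_pu_i\ge0$, which is true for $i=0$. Let $f=(u_i-u_{i+1})_+$. Since $w_{i+1}\le w_i$ on $[f>0]$,
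\[
\int\A_p(Du_{i+1})\cdot Df\dd x\ge0\ge\int\A_p(Du_i)\cdot Df\dd x.
\]
By strict monotonicity $f=0$, that is, $u_{i+1}\ge u_i$. Where $u_{i+1}>0$, this gives $w_{i+1}=u_{i+1}\ge w_i$. On $[u_{i+1}=0]$, the left-hand side of \eqref{Eq:flux} vanishes a.e., and so does its derivative in $r$. Thus $w_{i+1}=w_i$ a.e.\ there. We conclude that $w_{i+1}\ge w_i$ and $\Delta_pu_{i+1}\ge0$, which closes the induction.

By \eqref{Eq:flux}, each $U_i$ is non-decreasing and convex. Since $U_i\ge U_0$ and $U_i(1)=1$, we get
\begin{equation}\label{Eq:slope}
1-U_i(0)\le U_i'(1)\le2.
\end{equation}
The piecewise constant interpolants $U^h$ are therefore monotone in $t$, and convex and $2$-Lipschitz in $z$. By Helly's theorem, along a sequence $h\downarrow0$ they converge for every $t$, uniformly in $z$. By convexity, $U^h_z$ converges a.e. As $|Du^h|\le2|x|^{\gm_*-1}\in L^p(B_1)$, the gradients converge in $L^p$ on bounded time intervals.

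We may also assume that $w^h\to w$ weakly$^*$, and then $w\in\beta(u)$ by maximal monotonicity. Hence the limit $u$ is a weak solution, and it is continuous by Theorem~\ref{Thm:1}(I). Summing \eqref{Eq:flux} with $r=1$ over $i$, and using \eqref{Eq:slope}, gives \eqref{Eq:mass} in the limit.\qed

\section{Oscillations orthogonal to the flux}\label{A:2}

We prove Lemma~\ref{Lm:osc}. Write $x=(x_1,\hat x)$, and for $\delta\in(0,1)$ let
\[
v_o=\operatorname{sign}(x_1)\min\big\{|x_1|,\ (1-|x_1|-\delta|\hat x|-|t|)_+\big\}.
\]
This Lipschitz function is supported in the convex body $\mathcal P=[\,|x_1|+\delta|\hat x|+|t|\le1\,]$. Almost everywhere in $\mathcal P$, it satisfies $|\pl_1v_o|=1$, $|D_{\hat x}v_o|\le\delta$ and $|\pl_tv_o|\le1$. Since $v_o$ is odd in $x_1$, the field
\[
\mathbf Y_o=e_1\int_{-\infty}^{x_1}\pl_tv_o(s,\hat x,t)\dd s
\]
is also supported in $\mathcal P$. Moreover, $|\mathbf Y_o|\le2$ and $\pl_tv_o=\dvg\mathbf Y_o$.

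Subdividing a Whitney decomposition, we split $\Omega$, up to a null set, into countably many disjoint open cubes $\mathcal Q\Subset\Omega$ on which
\[
|g-g_{\mathcal Q}|\le\tfrac1{10}g_{\mathcal Q},\qquad12\,g_{\mathcal Q}|\F-\F_{\mathcal Q}|\le\inf_{\mathcal Q}\eps.
\]
Here the subscript denotes the value at the centre. For each cube, rotate the space variables so that $e_1\cdot\F_{\mathcal Q}=0$, which is possible because $N\ge2$. By Vitali's covering theorem, almost all of $\mathcal Q$ is filled by disjoint sets $X_i+r_i\mathcal P\subset\mathcal Q$, with $X_i\in\rr^{N+1}$ and $r_i\le\delta$. On these sets, define
\[
(v,\mathbf Y)(X)=3g_{\mathcal Q}\,r_i\,(v_o,\mathbf Y_o)\Big(\frac{X-X_i}{r_i}\Big).
\]
Almost everywhere in $\mathcal Q$, we then have $3g_{\mathcal Q}\le|Dv|\le3(1+\delta)g_{\mathcal Q}$ and
\[
|v|+|\mathbf Y|+|\F\cdot Dv|\le3\delta g_{\mathcal Q}(3+|\F_{\mathcal Q}|)+6g_{\mathcal Q}|\F-\F_{\mathcal Q}|.
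\]
Taking $\delta=\delta(\mathcal Q)$ small gives the required bounds. The pieces have disjoint supports, $g\in L^p$, and $\eps$ is bounded. Hence the series defining $v$, $Dv$ and $\mathbf Y$ converge in $L^p(\rr^{N+1})$, and the identity $v_t=\dvg\mathbf Y$ passes to the sum.\qed

\end{document}
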